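\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Durfee-type inequalities for simplices and Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of positive lattice points below a Newton boundary.
For simplices we prove Yau's number-theoretic conjecture in every dimension
$n\ge3$, together with his geometric conjecture on weighted homogeneous
singularities. We also prove the modified Granville--Lin--Yau (GLY)
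conjecture, with the threshold $n(n-1)/6$ for $n\ge7$, and show that this
threshold cannot be lowered by $1/4$. For general Newton polyhedra we prove
Durfee's conjecture $n!\,p_g\le\mu$ for all Newton non-degenerate hypersurface
singularities in $n\ge4$ variables. Our starting point is the summation of
Pochhammer symbols used by Carvalho Corso, Weidl and Zeng for the shifted
Coulomb Hamiltonian.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $n\ge3$ and let $f:(\C^n,0)\to(\C,0)$ be a holomorphic germ with an
isolated critical point. We write $\mu$ for its Milnor number and $p_g$ for
the geometric genus of $\{f=0\}$. Durfee's conjecture \cite{Dur78,Sai83}
asserts that
\begin{equation}\label{eq:durfee}
 n!\,p_g\le\mu .
\end{equation}
For surfaces, that is for $n=3$, there are strong general results
\cite{KoN17,Eno21}. In higher dimensions \eqref{eq:durfee} was proven by Yau
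and Zhang \cite{YZ06} for weighted homogeneous $f$, and by Kerner and
N\'emethi \cite{KN17} for Newton non-degenerate $f$ with a sufficiently large
Newton diagram.

In both classes $p_g$ counts lattice points. Put $\N=\{1,2,\dots\}$ and
\[
 P(a):=\#\Big\{x\in\N^n:\ \frac{x_1}{a_1}+\dots+\frac{x_n}{a_n}\le1\Big\},
 \qquad a_1\ge\dots\ge a_n>0 .
\]
If all exponents $\alpha$ of $f$ satisfy $\sum\alpha_i/a_i=1$, then
\cite{MO70,MT80}
\begin{equation}\label{eq:MOMT}
 \mu=\prod_{i=1}^n(a_i-1)\qquad\text{and}\qquad p_g=P(a).
\end{equation}

The number $P(a)$ is also an eigenvalue counting function, namely that of a
harmonic oscillator with frequencies $1/a_i$. Upper bounds on it are therefore
inequalities of Cwikel--Lieb--Rozenblum type for an explicit spectrum.
Carvalho Corso, Weidl and Zeng \cite{CWZ24} studied such inequalities for the
shifted Coulomb Hamiltonian. They sum multiplicities exactly by the recursion
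for Pochhammer symbols, bound the sums that do not telescope by sums that do,
and compare the resulting envelope with the phase space volume. We carry this
scheme over to lattice points. Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We prove the two conjectures of Yau which give the sharp form of
\eqref{eq:durfee} for simplices and for weighted homogeneous singularities.
\item We prove the modified GLY conjecture and locate its threshold up to an
error of $1/4$.
\item We prove \eqref{eq:durfee} for Newton non-degenerate singularities in
$n\ge4$ variables, with no condition on the size or shape of the diagram.
\end{enumerate}

\subsection{Main results (i)}
For a homogeneous polynomial of degree $m$ the difference $\mu-n!\,p_g$ equals
$h_n(m)$, where
\[
 h_n(t):=(t-1)^n-t(t-1)\cdots(t-n+1).
\]
Our first result is known as Yau's number-theoretic conjecture, see
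\cite{LLYZ14}.

\begin{theorem}[Sharp bound for simplices]\label{thm:yau}
Let $n\ge3$ and let $a_1\ge\dots\ge a_n>1$ be real numbers with $P(a)>0$. Then
\[
 n!\,P(a)\le\prod_{i=1}^n(a_i-1)-h_n(a_n).
\]
Equality holds if and only if $a_1=\dots=a_n\in\N$.
\end{theorem}

Earlier proofs treat one dimension at a time, beginning with Xu and Yau
\cite{XY92} for $n=3$. See \cite{LLYZ14,LYZ16,YYZ16} for $n=5,6,7$. We know of
no proof beyond $n=8$. The weaker bound without $h_n(a_n)$ is the theorem of
\cite{YZ06}. Like these works, we cut the simplex into layers. The induction
closes because we prove a stronger estimate.

\begin{proposition}[Improved estimate]\label{prop:yau}
Under the assumptions of Theorem~\ref{thm:yau} we have
\begin{equation}\label{eq:improved}
 n!\,P(a)\le\prod_{i=1}^n(a_i-1)-h_n(m)
\end{equation}
for $m=n$, and for every $m>n$ such that
\begin{equation}\label{eq:adm}
 \frac{m-1}{a_n}+\frac1{a_1}\le1\qquad\text{and}\qquad
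 \big(m\in\N\ \text{ or }\ m\le a_n\big).
\end{equation}
Equality holds if and only if $a_1=\dots=a_n=m\in\N$.
\end{proposition}

The multiplicity of a weighted homogeneous singularity can exceed $a_n$, but it
satisfies \eqref{eq:adm}. This yields Yau's geometric conjecture, whose case
$n=3$ is due to Xu and Yau \cite{XY93}.

\begin{theorem}[Weighted homogeneous singularities]\label{thm:geom}
Let $n\ge3$ and let $f$ be weighted homogeneous with an isolated critical point
of multiplicity $m$. Then $n!\,p_g\le\mu-h_n(m)$. If $p_g>0$, equality holds if
and only if $f$ is homogeneous.
\end{theorem}

For $p_g=0$ the statement reduces to the classical bound $\mu\ge(m-1)^n$, whose
case of equality is treated in \cite{YZ12}.

\subsection{Main results (ii)}
Define the Stirling numbers by $t(t-1)\cdots(t-n+1)=\sum_ks(n,k)t^k$, let
$\mathsf e_k$ be the elementary symmetric polynomials, and put
\[
 F_n(a):=\mathsf e_n(a)-\frac{n-1}2\,\mathsf e_{n-1}(a)
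 +\sum_{k=1}^{n-2}s(n,k)\binom{n-1}{k}^{-1}\mathsf e_k(a_1,\dots,a_{n-1}).
\]
The sharp GLY conjecture \cite{LY03} states that $n!\,P(a)\le F_n(a)$ whenever
$a_n\ge n-1$. It is true for $3\le n\le6$ \cite{XY92,XY96,LY02,WY07}. Wang and
Yau \cite{WY07} found a counterexample for $n=7$. They conjectured that the
inequality holds once $a_n$ exceeds some threshold depending only on $n$.

\begin{theorem}[The modified GLY conjecture]\label{thm:gly}
Let $n\ge7$ and $a_1\ge\dots\ge a_n\ge n(n-1)/6$. Then
\begin{equation}\label{eq:gly}
 n!\,P(a)\le F_n(a),
\end{equation}
with equality if and only if $a_1=\dots=a_n\in\N$. On the other hand,
\eqref{eq:gly} fails if $a_n=n(n-1)/6-1/4$ and $a_1=\dots=a_{n-1}$ is
sufficiently large.
\end{theorem}

\begin{remark}
In \cite{CWZ24} the largest excess over the phase space volume in dimension $d$
occurs at about $d^2/6$ energy levels. There, as here, this scale comes from a
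competition between the first and the second correction to the volume term.
\end{remark}

\subsection{Main results (iii)}
Let $\R^n_+=[0,\infty)^n$. The Newton polyhedron $\Gamma$ of $f$ is the convex
hull of the sets $\alpha+\R^n_+$, where $\alpha$ runs through the exponents of
$f$. We make the usual normalization that $f$ is \emph{convenient}, which means
that $\Gamma$ meets every coordinate axis. By finite determinacy this can be
achieved by adding high powers of the variables. Put
\[
 P(\Gamma):=\#\big(\N^n\setminus\operatorname{int}\Gamma\big).
\]
If $f$ is Newton non-degenerate in the sense of Kouchnirenko \cite{Kou76}, then
$p_g=P(\Gamma)$ by \cite{MT80}.

\begin{theorem}[Durfee's conjecture for Newton non-degenerate singularities]
\label{thm:durfee}
Let $n\ge4$ and let $f$ be convenient with an isolated critical point. Then
\[
 n!\,P(\Gamma)<\mu .
\]
In particular, $n!\,p_g<\mu$ if $f$ is Newton non-degenerate.
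\end{theorem}

\begin{remark}
Homogeneous polynomials of large degree show that the constant $n!$ is optimal.
Our argument does not cover $n=3$, and it does not bound $p_g$ for degenerate
$f$. Its proof again sums over layers, but convexity takes the place of the
Pochhammer recursion.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:yau} contains a Pochhammer bound for $P(a)$ and the proofs of
the results in (i). Theorems~\ref{thm:gly} and~\ref{thm:durfee} are proven in
Sections~\ref{sec:gly} and~\ref{sec:durfee}. Some elementary inequalities are
deferred to the appendices.

\section{On Yau's conjectures}\label{sec:yau}

\subsection{A Pochhammer bound for the counting function}
For $0<w_1\le\dots\le w_n$ and $j\le n$ we set
\[
 N_j(t):=\#\{x\in\N^j: w_1x_1+\dots+w_jx_j\le t\},\qquad
 c_j:=\tfrac12(w_2+\dots+w_j).
\]
We use the centered Pochhammer symbols with step $\varrho\ge0$,
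\[
 p_j(y,\varrho):=\prod_{k=1}^j\Big(y+\Big(k-\frac{j+1}2\Big)\varrho\Big).
\]
In this notation the recursion used in \cite[Section 2]{CWZ24} reads
\begin{equation}\label{eq:rec}
 (j+1)\varrho\,p_j(y,\varrho)
 =p_{j+1}(y+\varrho/2,\varrho)-p_{j+1}(y-\varrho/2,\varrho).
\end{equation}

\begin{lemma}\label{lem:poch}
Let $n\ge2$, $0\le\varrho\le(2w_1-w_n)_+$ and $t\ge w_1+\dots+w_n$. Then
\[
 n!\,w_1\cdots w_n\,N_n(t)\le p_n(t-c_n,\varrho).
\]
\end{lemma}

\begin{proof}
Let first $n=2$. By scaling we take $(w_1,w_2)=(1,\vartheta)$. Write
$t=k\vartheta+r$ with $k\in\N$ and $0\le r<\vartheta$. In
$N_2(t)=\sum_{x=1}^k\lfloor t-x\vartheta\rfloor$ we drop all integer parts
except the last. This gives
\[
 2\vartheta N_2(t)\le(t-\vartheta/2)^2-
 \big[(r-\vartheta/2)^2+2\vartheta(r-\lfloor r\rfloor)\big].
\]
The bracket equals $(r+\vartheta/2)^2\ge1/4$ if $r<1$, and it is at least
$(1-\vartheta/2)_+^2$ if $r\ge1$. In both cases it is at least $\varrho^2/4$,
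as required.

We pass from $j$ to $j+1$ and write $w=w_{j+1}$. Then
$N_{j+1}(t)=\sum_xN_j(t-xw)$, where $x\in\N$ is restricted by
$t-xw\ge w_1+\dots+w_j$. Let $\varrho>0$ and $y=t-xw-c_j$. Since
$\varrho\le2w_1-w\le w_1$, we have
\[
 y-w/2\ge w_1-w/2+c_j\ge j\varrho/2 .
\]
The right side is the largest zero of $p_{j+1}(\cdot,\varrho)$. Beyond it this
polynomial is non-negative and has a convex derivative. The mean of a convex
function over an interval centered at $y$ increases with the length of the
interval. Hence \eqref{eq:rec} implies
\[
 (j+1)w\,p_j(y,\varrho)\le p_{j+1}(y+w/2,\varrho)-p_{j+1}(y-w/2,\varrho).
\]
The sum over $x$ telescopes and is at most $p_{j+1}(t-c_{j+1},\varrho)$. For
$\varrho=0$ the same argument applies with $y_+^{j+1}$ in place of $p_{j+1}$.
\end{proof}

For $b_1\ge b_2$ with $P(b_1,b_2)>0$ and $\vartheta=b_1/b_2$ we obtain in
particular
\begin{equation}\label{eq:plane}
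 2P(b_1,b_2)\le b_1b_2-b_1+\min\{\vartheta/4,\ \vartheta-1\}.
\end{equation}

\subsection{Proving the sharp bound for simplices}
We show in Appendix~\ref{app:h} that for $n\ge3$
\begin{equation}\label{eq:hmon}
\begin{gathered}
 h_n\ \text{is positive and strictly increasing on }[n-1,\infty),\\
 h_n(t)<h_n(n)\quad\text{for }1<t<n .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:yau}]
We use induction on $n$ and treat $n=3$ along the way. Fix the ratios
$\theta_i=1+\eta_i:=a_i/a_n$ for $i<n$, and regard $t=a_n$ as a variable. Put
\begin{align*}
 q(t)&:=\prod_{i<n}(\theta_it-1),\\
 P(t)&:=P(\theta_1t,\dots,\theta_{n-1}t,t),&
 D(t)&:=(t-1)q(t)-n!\,P(t),\\
 \tilde P(t)&:=P(\theta_1t,\dots,\theta_{n-1}t),&
 \tilde D(t)&:=q(t)-(n-1)!\,\tilde P(t).
\end{align*}
We have to show $D(t)\ge h_n(m)$. Write $s=t-1$. Splitting off the layer
$x_n=1$ gives $P(t)=P(s)+\tilde P(s)$. Moreover, $P(t)>0$ implies
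$\tilde P(s)>0$.

\emph{Step 1: adding a layer.} We have
\begin{equation}\label{eq:layer}
 D(t)-D(s)=n\tilde D(s)+E(t),\qquad E(t):=(t-1)q(t)-(t+n-2)q(t-1).
\end{equation}
Expanding in the $\eta_i$ gives
$E=\sum_{I\subset\{1,\dots,n-1\}}E_{|I|}\prod_{i\in I}\eta_i$, where
\[
 E_j(t)=t^j(t-1)^{n-j}-(t+n-2)(t-1)^j(t-2)^{n-1-j}.
\]
For $t\ge2$ all $E_j(t)$ are positive, because
$\frac{t-2}{t-1}\le\frac{t-1}t$ and
$\big(\frac t{t-1}\big)^{n-1}>\frac{t+n-2}{t-1}$. We claim that
\begin{equation}\label{eq:pos}
 D(t)>D(t-1)\qquad\text{if }t\ge2\text{ and }P(t)>0 .
\end{equation}
For $n\ge4$ this follows from $\tilde D(s)\ge h_{n-1}(n-1)>0$. For $n=3$ we
have $E_0=3s-2$ and $E_1=2s$. With $\zeta=\eta_1-\eta_2\ge\theta_1/\theta_2-1$,
the bound \eqref{eq:plane} yields
\begin{equation}\label{eq:three}
 D(t)-D(s)\ge1+s\eta_2+2s\zeta-3\min\{(1+\zeta)/4,\ \zeta\}.
\end{equation}
This is positive for $s\ge1$.

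\emph{Step 2: the case $m=n$.} If $P(s)>0$, then $t>2$. By \eqref{eq:pos} it
therefore suffices to treat the case $P(s)=0<P(t)$, in which
$D(t)=s\,q(t)-n!\,\tilde P(s)$. Put
\[
 d=n-1,\qquad b_i=\theta_is,\qquad g=\prod_{i\le d}(b_i-1)^{1/d}.
\]
Since $\tilde P(s)>0$, we have $1-1/b_i\ge\sum_{j\ne i}1/b_j$. We apply the
inequality of arithmetic and geometric means to each sum and multiply over $i$.
This gives $g\ge d-1$. Superadditivity of the geometric mean and the same
inequality give
\begin{equation}\label{eq:sq}
 s\,q(t)=s\prod_{i\le d}\Big(\Big(1+\frac1s\Big)(b_i-1)+\frac1s\Big)
 \ge s\Big(g+\frac{g+1}s\Big)^d\ge C\,g^{d-1}(g+1),
\end{equation}
where $C=d^d/(d-1)^{d-1}\ge2d\ge n$. For $n\ge4$ the induction hypothesis now
shows that
\[
 D(t)\ge(C-n)g^d+Cg^{d-1}+n\,h_d(d).
\]
The right side is strictly increasing in $g$. At $g=d-1$ it equals
$d^n-n!=h_n(n)$.

Let $n=3$. If $\tilde P(s)=1$, then \eqref{eq:sq} gives $D(t)\ge8-6=h_3(3)$.
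If $\tilde P(s)\ge2$, then $2/b_1+1/b_2\le1$. With $u_i=b_i-1$ this implies
$g^2>2$ and $b_1/b_2<u_1$. Since $b_1b_2\ge(1+g)^2$, we have
\[
 s\,q(t)=sg^2+\frac{b_1b_2}{s}+2g^2+u_1+u_2\ge4g^2+2g+u_1+u_2 .
\]
By \eqref{eq:plane} and $u_2\le g$ we get
$D(t)\ge g^2+2g-2u_2+u_1-\frac34b_1/b_2>2$.

In all cases $D(t)=h_n(n)$ forces $g=d-1$ and equality in \eqref{eq:sq}. Then
$s=d$, and $b_i\ge s$ gives $b_i=d$ for all $i$. Thus $a_1=\dots=a_n=n$.

\emph{Step 3: the case $m>n$.} Put $\varepsilon=\eta_1/(1+\eta_1)$. Condition
\eqref{eq:adm} gives $m\le t+\varepsilon$ and $t\ge n$. We claim that
\begin{equation}\label{eq:tele}
 D(t)-D(t-1)\ge h_n(m)-h_n(m-1),
\end{equation}
with strict inequality if $\eta_1>0$. For $n=3$ the right side equals $1$, and
the claim follows from \eqref{eq:three} and $s\ge2$.

Let $n\ge4$. The recursion \eqref{eq:rec} gives
\[
 h_n(m)-h_n(m-1)=n\,h_{n-1}(m-1)+E_0(m).
\]
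The number $m-1$ satisfies \eqref{eq:adm} for
$(\theta_1s,\dots,\theta_{n-1}s)$, so $\tilde D(s)\ge h_{n-1}(m-1)$. By
\eqref{eq:layer} it remains to show that $E_0(m)\le E_0(t)+\eta_1E_1(t)$. Put
$y=t-2\ge n-2$. Then
\[
 E_0(t)=\sum_{j\ge2}\binom nj y^{n-j}\ge y^{n-2}
\]
and
\[
 E_1(t)-E_0(t)=(y+1)^{n-1}-(y+n)y^{n-2}\ge-(y-n+2)\,y^{n-3}.
\]
Hence $yE_1(t)\ge(n-2)E_0(t)$. With $x=(n-2)\varepsilon/y\le\varepsilon$ we
conclude that
\[
 \frac{E_0(m)}{E_0(t)}\le\Big(1+\frac\varepsilon y\Big)^{n-2}\le e^x
 \le1+\frac x{1-\varepsilon}=1+\frac{n-2}y\,\eta_1
 \le1+\eta_1\frac{E_1(t)}{E_0(t)} .
\]
The second inequality is strict if $\eta_1>0$. This proves \eqref{eq:tele}.

We finish by induction on $\lceil m\rceil$. It suffices to know that
$D(s)\ge h_n(m-1)$. The number $m-1$ satisfies \eqref{eq:adm} for
$(\theta_1s,\dots,\theta_{n-1}s,s)$. If $m-1\ge n$, this implies $P(s)>0$, and
the bound holds by induction or by Step 2. If $m-1<n$, then $m\notin\N$ and so
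$m\le t$. Either $P(s)>0$, and Step 2 and \eqref{eq:hmon} apply. Or $P(s)=0$,
and $D(s)\ge(m-2)^n\ge h_n(m-1)$.

Equality in \eqref{eq:improved} forces $\eta_1=0$. Then
$P(t)=\binom{\lfloor t\rfloor}n$ and $m\le t$. By \eqref{eq:hmon}, equality
holds exactly if $t=m\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yau}]
Apply Proposition~\ref{prop:yau} with $m=\max\{a_n,n\}$ and use
\eqref{eq:hmon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
All partial derivatives of $f$ vanish to order at least $m-1$. Hence
$\mu\ge(m-1)^n\ge h_n(m)$, which settles the case $p_g=0$.

Let $p_g>0$. The $n$-th coordinate axis does not consist of critical points, so
$f$ contains a monomial $z_n^kz_j$, where $j=n$ is allowed. Then $k\ge m-1$ and
$k/a_n+1/a_j=1$. Thus $m$ satisfies \eqref{eq:adm}. By \eqref{eq:MOMT},
Proposition~\ref{prop:yau} and \eqref{eq:hmon},
\[
 \mu-n!\,p_g\ge h_n(\max\{m,n\})\ge h_n(m).
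\]
Equality forces $a_i=m$ for all $i$, so that $f$ is homogeneous. The converse
follows from \eqref{eq:MOMT}.
\end{proof}

\section{On the GLY conjecture}\label{sec:gly}

\begin{proof}[Proof of Theorem~\ref{thm:gly}]
Put $w_i=1/a_i$, $w=w_n$ and $A=n(n-1)/6$. Then $w\le1/A\le1/n$, so
Lemma~\ref{lem:poch} applies with $t=1$. We use the notation
\[
 u:=\frac{w_1+\dots+w_{n-1}}{(n-1)w},\qquad y_0:=1-\frac{n-1}2w,\qquad
 \pi(y):=\prod_{j=1}^{n-1}(1-jy).
\]
Note that $0<u\le1$ and $\pi(w)=p_n(y_0,w)$. We shall prove that
\begin{equation}\label{eq:chord}
 w_1\cdots w_n\,n!\,P(a)\le\ell(u):=(1-u)y_0+u\,\pi(w)
 \le w_1\cdots w_n\,F_n(a).
\end{equation}

\emph{Step 1: the second inequality.} Let
\[
 \psi(y):=\sum_{k=1}^{n-2}s(n,k)y^{n-1-k}
 =\int_0^1\big(\pi'(\lambda y)-\pi'(0)\big)\dd\lambda .
\]
Let $\Psi$ be its polarization, that is, the symmetric multi-affine polynomial
in $n-1$ variables with $\Psi(y,\dots,y)=\psi(y)$. Then
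\[
 w_1\cdots w_nF_n(a)=1-\frac{n-1}2\sum_{i=1}^nw_i+w\,\Psi(w_1,\dots,w_{n-1}).
\]
For $i\ne j$, the derivative $\partial_i\partial_j\Psi$ is a positive multiple
of the polarization of
$\psi''(y)=\int_0^1\lambda^2\pi'''(\lambda y)\dd\lambda$. Now
$-\pi'''(\lambda y)$ is a positive combination of products of factors
$1-k\lambda y$ with $k\le n-1$. The polarization of such a product is an
average of products of the same factors, evaluated at distinct variables. Hence
$\partial_i\partial_j\Psi\le0$ on $[0,w]^{n-1}$.

It follows that the value of $\Psi$ at a vertex of this cube is a concave
function of the number of entries equal to $w$. Since $\Psi(0)=0$, the bound
$\Psi\ge u\,\psi(w)$ holds at all vertices. By multi-affinity it holds on the
cube. Inserting $w\psi(w)=\pi(w)-1+\binom n2w$ gives the second inequality in
\eqref{eq:chord}.

\emph{Step 2: the first inequality for $u\ge1/2$.} Put
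\[
 v:=1-\frac{w_1}w,\qquad S:=\sum_{i=2}^{n-1}\Big(1-\frac{w_i}w\Big),\qquad
 y:=1-c_n=y_0+\frac{wS}2 .
\]
Then $(n-1)(1-u)=v+S$ and $0\le S\le(n-2)v$. By Lemma~\ref{lem:poch} it
suffices to show that
\begin{equation}\label{eq:envelope}
 p_n\big(y,w(1-2v)_+\big)\le\pi(w)+\frac{v+S}{n-1}\big(y_0-\pi(w)\big).
\end{equation}
If $v>1/2$, we replace $(v,S)$ by $(1/2,S+v-1/2)$. This increases the left side
and keeps the right side. It also keeps $S\le(n-2)v$, because $u\ge1/2$. So we
may assume $v\le1/2$.

Pair the factors of $p_n(y,\varrho)$ into terms $y^2-k^2\varrho^2$. The sum of
the numbers $k^2$ is $\kappa:=n(n^2-1)/24$, and $y\ge(n-1)w/2$. Therefore the
left side of \eqref{eq:envelope} is at most
\[
 p_n(y,w)+4\kappa w^2v\,y^{n-2}.
\]
This expression is convex in $S$, and it is convex in $v$ along the line
$S=(n-2)v$. At $v=S=0$ it equals $\pi(w)$. It is thus enough to check $S=0$ and
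the point $v=1/2$, $S=(n-2)/2$. With $y_*:=1-nw/4$, these two cases follow from
\begin{align}
 4(n-1)\kappa w^2y_0^{n-2}&<y_0-\pi(w),\label{eq:B1}\\
 p_n(y_*,w)+2\kappa w^2y_*^{n-2}&<\tfrac12\big(y_0+\pi(w)\big),\label{eq:B2}
\end{align}
which are verified in Appendix~\ref{app:gly}. Hence \eqref{eq:envelope} holds,
and it is strict for $v>0$. In particular, $y_*^n<\ell(1/2)$.

\emph{Step 3: the first inequality for $u\le1/2$.} We apply
Lemma~\ref{lem:poch} with $\varrho=0$ to each layer $x_n=k$. Since
$c_{n-1}\ge(n-2)uw/2$, we get
\[
 w_1\cdots w_n\,n!\,P(a)\le\Phi(u):=
 nw\sum_{k\ge1}\Big(1-kw-\frac{n-2}2uw\Big)_+^{n-1}.
\]
The function $\Phi$ is convex. Telescoping as in Lemma~\ref{lem:poch} gives
$\Phi(1/2)\le y_*^n<\ell(1/2)$. To bound $\Phi(0)$, consider
\[
 B(x):=x^n-\frac n2wx^{n-1}+\frac{n(n-1)}{12}w^2x^{n-2}.
\]
For $x\ge0$ we have $B(x)\ge0$, since the quadratic factor has negative
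discriminant. Moreover,
\[
 B(x+w)-B(x)=nwx^{n-1}+\sum_{j\ge3}\binom nj\frac{(j-3)(j-4)}{12}\,w^jx^{n-j}
 \ge nwx^{n-1}.
\]
Summing over $x=1-kw\ge0$ yields
\[
 \Phi(0)\le B(1)=y_0+\frac w2(Aw-1)\le y_0=\ell(0).
\]
So $\Phi(u)<\ell(u)$ for $0<u\le1/2$, and \eqref{eq:chord} is proven.

Equality in \eqref{eq:gly} requires $v=0$. Then $a_1=\dots=a_n$ and
$F_n(a)=a_n(a_n-1)\cdots(a_n-n+1)$. Equality therefore holds exactly if
$a_n\in\N$.

\emph{Step 4: the threshold.} Let $a_n=A-1/4$ and $a_1=\dots=a_{n-1}\to\infty$.
The outer terms of \eqref{eq:chord} tend to $\Phi(0)$ and $y_0$. We apply the
Euler--Maclaurin formula to $\varphi(x)=nw(1-wx)_+^{n-1}$ and obtain
\[
 |\Phi(0)-B(1)|\le\frac1{384}\int_0^\infty|\varphi^{(4)}|\dd x
 \le\frac{36A^2w^4}{384}.
\]
Since $A\ge7$, we have $Aw\le28/27$. Hence
$\Phi(0)-y_0\ge\frac{w^2}2\big(\frac14-\frac3{16}A^2w^2\big)>0$.
\end{proof}

\section{On Durfee's conjecture}\label{sec:durfee}

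\subsection{Mixed covolumes}
We write $|\cdot|$ for the volume of the appropriate dimension, $e_k$ for the
unit vectors, and $\one=(1,\dots,1)$. Consider polyhedra
$K=K+\R^n_+\subset\R^n_+$ with bounded complement. The polarization of
$e(K):=n!\,|\R^n_+\setminus K|$ with respect to Minkowski addition is the mixed
covolume $e(K_1,\dots,K_n)$. Put $\mathfrak h_K(v)=\min_{x\in K}v\cdot x$ and
$K|_k=K\cap\{x_k=0\}$. We use the following standard facts, see
\cite{KT14,KK14}.
\begin{enumerate}[label=(\alph*)]
\item There are numbers $S_v\ge0$, depending only on $K_2,\dots,K_n$ and indexed
by finitely many unit vectors $v$ with positive entries, such that
\[
 e(K_1,\dots,K_n)=\sum_v\mathfrak h_{K_1}(v)S_v,\qquad
 e(K_2|_k,\dots,K_n|_k)=\sum_vv_kS_v .
\]
Here $S_v$ is $(n-1)!$ times the mixed volume of the faces with normal $v$. The
second identity is the polarization of the fact that the projections of the
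bounded facets of $K$ tile the complement of $K|_k$. In particular, $e$
decreases when one of its arguments is enlarged.
\item One has $e(K_1,\dots,K_n)\le\prod_ie(K_i)^{1/n}\le\frac1n\sum_ie(K_i)$.
\item If the germs $g_1,\dots,g_n$ have an isolated common zero at the origin,
and the exponents of $g_i$ lie in $K_i\not\ni0$, then
$\dim\C\{z\}/(g_1,\dots,g_n)\ge e(K_1,\dots,K_n)$.
\end{enumerate}
For (c), let $I_i$ be the monomial ideal given by the lattice points of $K_i$.
The colength is at least the mixed multiplicity of $I_1,\dots,I_n$
\cite[Chapter 17]{HS06}. This is the mixed covolume of their Newton polyhedra,
which are contained in the $K_i$.

\subsection{Proving Durfee's inequality}

\begin{proof}[Proof of Theorem~\ref{thm:durfee}]
We may assume $P(\Gamma)>0$.

\emph{Step 1: a covering by simplices.} We claim that for every
$p\in\N^n\setminus\operatorname{int}\Gamma$ there is $w\in(0,1/2]^n$ with
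$w\cdot p\le1$ and $w\cdot x\ge1$ on $\Gamma$.

Choose $\lambda\ge1$ with $q=\lambda p\in\partial\Gamma$. Let $\mathcal C$ be
the convex hull of the normals $w$ of the facets through $q$, normalized by
$w\cdot q=1$. These facets are bounded, because $f$ is convenient and
$q\ge\one$. So every $w\in\mathcal C$ has positive entries with
$\sum_iw_i\le1$.

Suppose that some $w\in\mathcal C$ has $w_k>1/2$. For $l\ne k$ and small
$\varepsilon>0$, there is a boundary point of the form
$q+\varepsilon e_k-O(\varepsilon)e_l$. Hence some facet through $q$ contains a
point with $x_k>1$. Its vertices are lattice points, so one of them has
$x_k\ge2$. Its normal therefore has $k$-th entry at most $1/2$. By convexity
$\mathcal C$ contains a vector with $k$-th entry exactly $1/2$, and the other
entries of this vector are at most $1/2$. This proves the claim.

Let $W$ be the finite set of weights so chosen, and put
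\[
 G:=\bigcup_{w\in W}\{x\in\R^n_+:w\cdot x\le1\},\qquad
 K:=\bigcap_{w\in W}\{x\in\R^n_+:w\cdot x\ge1\}\supset\Gamma .
\]
Each of these simplices contains the points $\one$ and $2e_1,\dots,2e_n$. Thus
$G$ is star-shaped with respect to each of them. Lemma~\ref{lem:count} below
shows that
\begin{equation}\label{eq:count}
 P(\Gamma)\le\#(G\cap\N^n)\le|G\cap[c,\infty)^n|,\qquad c:=\frac5{14}.
\end{equation}

\emph{Step 2: a lower bound for $\mu$.} Put $K_i(t)=(K-te_i)\cap\R^n_+$. The
exponents of $\partial_if$ lie in $K_i(1)$, so (c) gives
$\mu\ge e(K_1(1),\dots,K_n(1))$.

Since $K_k(t+\varepsilon)+\varepsilon e_k\subset K_k(t)$, the function
$\mathfrak h_{K_k(t)}(v)$ drops by at most $\varepsilon v_k$ when $t$ is raised
by $\varepsilon$. By (a), and by (b) in dimension $n-1$, raising $t_k$ by
$\varepsilon$ lowers $e(K_1(t_1),\dots,K_n(t_n))$ by at most
\[
 \varepsilon\,e\big((K_j(t_j)|_k)_{j\ne k}\big)
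 \le\varepsilon\,(n-2)!\sum_{j\ne k}|G\cap\{x_k=0,\ x_j\ge t_j\}| .
\]
Define
\[
 T:=\sum_k|G\cap\{x_k=0\}|,\qquad
 R(\xi):=\sum_k\sum_{j\ne k}|G\cap\{x_k=0,\ x_j<\xi\}| .
\]
We raise the parameters in turn from $0$ to $1$, in steps of length
$\varepsilon\to0$. This gives
\begin{equation}\label{eq:mu}
 \frac\mu{n!}\ge|G|-\frac1n\Big(T-\frac1{n-1}\int_0^1R(\xi)\dd\xi\Big).
\end{equation}

\emph{Step 3: the volume near the coordinate hyperplanes.} We have
\[
 |G|-|G\cap[c,\infty)^n|=\int_0^c\sigma(t)\dd t,\qquad
 \sigma(t):=\sum_k|G\cap\{x_k=t=\min\nolimits_ix_i\}| .
\]
Put
\[
 r(\xi):=1-\Big(1-\frac\xi2\Big)^{n-1},\qquad
 \gamma:=\frac1{n-1}\int_0^1r\dd\xi=\frac{n-2+2^{1-n}}{n(n-1)},\qquad
 \Theta:=\frac{\int_0^1R\dd\xi}{\int_0^1r\dd\xi}.
\]
In view of \eqref{eq:count} and \eqref{eq:mu}, it suffices to prove
\begin{equation}\label{eq:goal}
 n\int_0^c\sigma(t)\dd t>T-\gamma\Theta .
\end{equation}

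We contract the set $G\cap\{x_k=0\}$ towards $\one$, or towards $2e_k$, until
it reaches the height $x_k=t$. The image stays in $G$. In the second case it
satisfies $x_j\ge t$ wherever originally $x_j\ge\xi_t:=2t/(2-t)$. This gives
\begin{equation}\label{eq:two}
 \sigma(t)\ge(1-t)^{n-1}T,\qquad
 \sigma(t)\ge(1-t/2)^{n-1}\big(T-R(\xi_t)\big).
\end{equation}
Let
\begin{align*}
 \alpha&:=n\int_0^c(1-t)^{n-1}\dd t=1-\Big(\frac9{14}\Big)^n,\\
 \beta&:=n\int_0^c(1-t/2)^{n-1}\dd t=2-2\Big(\frac{23}{28}\Big)^n .
\end{align*}
Then $\beta>1$, because $(23/28)^4<1/2$. We also have $\alpha>1-\gamma$. For
$n=4$ this reads $(9/14)^4<17/96$. For $n\ge5$ it follows from
$n(9/14)^n<3/4\le n\gamma$.

If $\Theta\ge T$, the first bound in \eqref{eq:two} gives
$n\int_0^c\sigma\ge\alpha T>T-\gamma\Theta$.

Let $\Theta<T$. Contracting the slices $G\cap\{x_k=0,\ x_j=\xi\}$ towards
$2e_j$ shows that $R'(\xi)/(2-\xi)^{n-2}$ is non-decreasing on $(0,1)$. Since
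$R(0)=r(0)=0$, the quotient $R/r$ is non-decreasing as well. Under the
substitution $\xi=\xi_t$, the measure $n(1-t/2)^{n-1}\dd t$ on $[0,c]$ becomes
$\chi(\xi)\dd\xi$ on $[0,1]$. Here $\chi(\xi_t)=n(1-t/2)^{n+1}$ for $t\le c$,
and $\chi=0$ beyond $\xi_c<1$. So $\chi$ is non-increasing. Chebyshev's
integral inequality for the measure $r\dd\xi$ now yields
\[
 \int_0^1\chi R\dd\xi\le\Theta\int_0^1\chi r\dd\xi=\Theta(\beta-\alpha),
\]
where we used $(1-t/2)(1-\xi_t/2)=1-t$. The second bound in \eqref{eq:two}
gives
\[
 n\int_0^c\sigma\dd t\ge\beta(T-\Theta)+\alpha\Theta>T-\gamma\Theta .
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $n\ge4$ and let $G$ be a finite union of simplices
$\{x\in\R^n_+:w\cdot x\le1\}$ with $w\in(0,\infty)^n$. Then
$\#(G\cap\N^n)\le|G\cap[5/14,\infty)^n|$.
\end{lemma}

\begin{proof}
In each coordinate direction, $G$ is the region below the graph of a convex
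decreasing function, which we call the height function. The same holds for all
slices of $G$ parallel to coordinate subspaces.

\emph{Step 1: reduction to $n=4$.} We lift the dimension in the spirit of
\cite{Lap97}. For $y\in\R_+^{n-4}$ let $G_y\subset\R^4$ be the slice at $y$. If
$\phi$ is the height function in the fourth coordinate, then
\[
 |G_y\cap[c,\infty)^4|=\int_{[c,\infty)^3}(\phi(x,y)-c)_+\dd x
\]
is convex in $y$. We apply Jensen's inequality on the unit cubes centered at
the points of $\N^{n-4}$. The sum of this function over $\N^{n-4}$ is then at
most its integral over $[1/2,\infty)^{n-4}$, which is at most
$|G\cap[c,\infty)^n|$.

\emph{Step 2: summation over layers.} Let $n=4$. For $J\subset\{1,\dots,4\}$
put
\begin{align*}
 L_J&:=\#\{x\in G\cap\N^4:\ x_j=1\text{ for }j\in J\},\\
 V_J&:=|\{x\in G:\ x_j=1\text{ for }j\in J,\
        x_i\ge\tfrac12\text{ for }i\notin J\}|,\\
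 H_J&:=|\{x\in G:\ x_j=\tfrac12\text{ for }j\in J,\
        x_i\ge\tfrac12\text{ for }i\notin J\}|,
\end{align*}
where a point has volume one. Let $L^j,V^j,H^j$ be the sums over $|J|=j$.

Fix $k\notin J$. A column of height $\phi$ in direction $e_k$ contains at most
$(\phi-\frac12)_++\frac12 1_{\{\phi\ge1\}}$ points of $\N$. Jensen's inequality
in the remaining variables gives $L_J\le V_J+\frac12L_{J\cup\{k\}}$. Averaging
over $k$, we get $L^j\le V^j+\frac{j+1}{2(4-j)}L^{j+1}$ for $j\le3$. Since
$L^4=V^4$, it follows that
\begin{equation}\label{eq:LV}
 \#(G\cap\N^4)\le V^0+\frac{V^1}8+\frac{V^2}{24}+\frac{V^3}{32}+\frac{V^4}{16}.
\end{equation}
On the other hand, $\frac12-c=\frac17$, and slices grow as coordinates
decrease. Hence
\begin{equation}\label{eq:GH}
 |G\cap[c,\infty)^4|\ge V^0+\frac{H^1}7+\frac{H^2}{49}.
\end{equation}

\emph{Step 3: comparison of the slices.} We claim that
\begin{equation}\label{eq:HV}
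 H^1\ge V^1+\tfrac13V^2,\qquad H^2\ge\tfrac94V^3,\qquad H^1\ge\tfrac{16}3V^4 .
\end{equation}

Consider a planar slice in the variables $x_k,x_l$ which contains $(1,1)$. Its
two height functions $\phi$ and $\phi^{-1}$ are convex, and $\phi(1)\ge1$. If
$-s$ is a subgradient of $\phi$ at $1$, then $-1/s$ is a subgradient of
$\phi^{-1}$ at $\phi(1)$. Therefore
\[
 \phi(\tfrac12)-\phi(1)+\phi^{-1}(\tfrac12)-\phi^{-1}(1)
 \ge\frac s2+\frac1{2s}\ge1 .
\]
We integrate over the other two variables. The slices not containing $(1,1)$
give non-negative contributions, so
\[
 H_{\{k\}}-V_{\{k\}}+H_{\{l\}}-V_{\{l\}}\ge V_{\{k,l\}} .
\]
Summing over the six pairs gives the first bound in \eqref{eq:HV}.

Next, suppose that a slice of dimension $3$ or $4$ contains $\one$. Then it
contains a right-angled simplex with corner $\frac12\one$ and axis-parallel
edges of lengths $1/(2w_i)$, where $\sum w_i=1$. In dimension $3$ these lengths
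add up to at least $9/2$. Each pair of indices lies in two triples, so
integration over the remaining variable gives $2H^2\ge\frac92V^3$. In dimension
$4$ the four facets through the corner have total volume
$1/(48\prod w_i)\ge16/3$. This proves \eqref{eq:HV}.

Finally, $\frac17=\frac18+\frac1{56}$. By \eqref{eq:HV}, the right side of
\eqref{eq:GH} is at least
\[
 V^0+\frac{V^1}8+\frac{V^2}{24}+\frac{9V^3}{196}+\frac{2V^4}{21},
\]
which dominates the right side of \eqref{eq:LV}.
\end{proof}

\appendix
\section{Proof of \eqref{eq:hmon}}\label{app:h}

For $t\ge n-1$, Maclaurin's inequality gives
\[
 \frac{\mathrm d}{\mathrm dt}\,t(t-1)\cdots(t-n+1)
 <n\Big(t-\frac{n-1}2\Big)^{n-1}\le n(t-1)^{n-1}.
\]
Together with $h_n(n-1)=(n-2)^n$, this proves the first assertion.

For $n=3$ the second assertion follows from $h_3(t)=t-1$. Let $n\ge4$ and
$1<t<n-1$. Then $|t(t-1)\cdots(t-n+1)|\le(n-1)!\le(n/2)^{n-1}$. Hence
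\[
 h_n(n)-h_n(t)\ge(n-1)^n-(n-2)^n-(n+1)(n-1)!
 \ge n\Big(n-\frac32\Big)^{n-1}-(n+1)\Big(\frac n2\Big)^{n-1}.
\]
This is positive, since $(2-3/n)^{n-1}\ge(5/4)^3>1+1/n$.

\section{Additional calculations}\label{app:gly}

Throughout, $n\ge7$ and $w\le6/(n(n-1))$. By Maclaurin's inequalities, the
function $y^n-p_n(y,w)$ is non-negative and non-decreasing for $y\ge y_0$.

\subsection{Proof of \eqref{eq:B1}}
Put $x=1/y_0-1>0$. Since $\pi(w)\le y_0^n$, it suffices to show that
\[
 \tfrac23n(n+1)x^2<(1+x)^{n-1}-1 .
\]
If $(n-1)x$ is kept fixed, the left side decreases in $n$ and the right side
increases. So we may take $n=7$. Using $x^2\ge x-\frac14$, we find
\[
 \frac{(1+x)^6-1}{x^2}\ge\frac6x+15+20x+15x^2
 \ge\frac6x+35x+\frac{45}4>40>\frac{112}3 .
\]

\subsection{Proof of \eqref{eq:B2}}
Put $y_1=1-w/2$. Then $y_*$ is the midpoint of $y_0$ and $y_1$, and its
distance to each is $(n-2)w/4$. The monotonicity above and the binomial theorem
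give
\[
 p_n(y_*,w)-\tfrac12\pi(w)\le y_*^n-\tfrac12y_0^n
 \le\tfrac12y_1^n-\frac{n(n-1)(n-2)^2}{32}\,w^2y_*^{n-2}.
\]
Furthermore,
\[
 y_1^n-y_0\le-\frac w2+\frac{n(n-1)}8w^2\le\frac{n(n-1)}{24}w^2 .
\]
Thus \eqref{eq:B2} follows from
\[
 \Big(\frac{(n-2)^2}{32}-\frac{n+1}{12}\Big)y_*^{n-2}>\frac1{48}.
\]
The first factor is at least $11/96$. From $y_*\ge1-\frac3{2(n-1)}$ we get
$\log y_*\ge-\frac3{2n-5}$. Hence $y_*^{n-2}\ge e^{-5/3}>2/11$, as needed.

\begin{thebibliography}{LLYZ14}

\bibitem[CWZ24]{CWZ24} T.~Carvalho Corso, T.~Weidl and Z.~Zeng,
Lieb-Thirring inequalities for the shifted Coulomb Hamiltonian.
arXiv preprint (2024).

\bibitem[Dur78]{Dur78} A.H.~Durfee, The signature of smoothings of complex
surface singularities. \emph{Math. Ann.} \textbf{232} (1978).

\bibitem[Eno21]{Eno21} M.~Enokizono, Durfee-type inequality for complete
intersection surface singularities. \emph{Duke Math. J.} \textbf{170} (2021).

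\bibitem[HS06]{HS06} C.~Huneke and I.~Swanson, \emph{Integral closure of
ideals, rings, and modules}. Cambridge University Press, 2006.

\bibitem[KK14]{KK14} K.~Kaveh and A.~Khovanskii, Convex bodies and
multiplicities of ideals. \emph{Proc. Steklov Inst. Math.} \textbf{286} (2014).

\bibitem[KN17]{KN17} D.~Kerner and A.~N\'emethi, Durfee-type bound for some
non-degenerate complete intersection singularities. \emph{Math. Z.}
\textbf{285} (2017).

\bibitem[KT14]{KT14} A.~Khovanskii and V.~Timorin, On the theory of coconvex
bodies. \emph{Discrete Comput. Geom.} \textbf{52} (2014).

\bibitem[KoN17]{KoN17} J.~Koll\'ar and A.~N\'emethi, Durfee's conjecture on the
signature of smoothings of surface singularities. \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} \textbf{50} (2017).

\bibitem[Kou76]{Kou76} A.G.~Kouchnirenko, Poly\`edres de Newton et nombres de
Milnor. \emph{Invent. Math.} \textbf{32} (1976).

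\bibitem[Lap97]{Lap97} A.~Laptev, Dirichlet and Neumann eigenvalue problems on
domains in Euclidean spaces. \emph{J. Funct. Anal.} \textbf{151} (1997).

\bibitem[LYZ16]{LYZ16} A.~Liang, S.S.-T.~Yau and H.~Zuo, A sharp estimate of
positive integral points in 6-dimensional polyhedra and a sharp estimate of
smooth numbers. \emph{Sci. China Math.} \textbf{59} (2016).

\bibitem[LLYZ14]{LLYZ14} K.-P.~Lin, X.~Luo, S.S.-T.~Yau and H.~Zuo, On a number
theoretic conjecture on positive integral points in a 5-dimensional tetrahedron
and a sharp estimate of the Dickman--de Bruijn function. \emph{J. Eur. Math.
Soc.} \textbf{16} (2014).

\bibitem[LY02]{LY02} K.-P.~Lin and S.S.-T.~Yau, A sharp upper estimate of the
number of integral points in a 5-dimensional tetrahedra. \emph{J. Number
Theory} \textbf{93} (2002).

\bibitem[LY03]{LY03} K.-P.~Lin and S.S.-T.~Yau, Counting the number of integral
points in general $n$-dimensional tetrahedra and Bernoulli polynomials.
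\emph{Canad. Math. Bull.} \textbf{46} (2003).

\bibitem[MT80]{MT80} M.~Merle and B.~Teissier, Conditions d'adjonction,
d'apr\`es Du Val. In \emph{S\'eminaire sur les singularit\'es des surfaces},
Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem[MO70]{MO70} J.~Milnor and P.~Orlik, Isolated singularities defined by
weighted homogeneous polynomials. \emph{Topology} \textbf{9} (1970).

\bibitem[Sai83]{Sai83} K.~Saito, The zeroes of characteristic function $\chi_f$
for the exponents of a hypersurface isolated singular point. \emph{Adv. Stud.
Pure Math.} \textbf{1} (1983).

\bibitem[WY07]{WY07} X.~Wang and S.S.-T.~Yau, On the GLY conjecture of upper
estimate of positive integral points in real right-angled simplices.
\emph{J. Number Theory} \textbf{122} (2007).

\bibitem[XY92]{XY92} Y.-J.~Xu and S.S.-T.~Yau, A sharp estimate of the number
of integral points in a tetrahedron. \emph{J. Reine Angew. Math.} \textbf{423}
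(1992).

\bibitem[XY93]{XY93} Y.-J.~Xu and S.S.-T.~Yau, Durfee conjecture and coordinate
free characterization of homogeneous singularities. \emph{J. Differential
Geom.} \textbf{37} (1993).

\bibitem[XY96]{XY96} Y.-J.~Xu and S.S.-T.~Yau, A sharp estimate of the number
of integral points in a 4-dimensional tetrahedra. \emph{J. Reine Angew. Math.}
\textbf{473} (1996).

\bibitem[YYZ16]{YYZ16} S.S.-T.~Yau, B.~Yuan and H.~Zuo, On the polynomial sharp
upper estimate conjecture in 7-dimensional simplex. \emph{J. Number Theory}
\textbf{160} (2016).

\bibitem[YZ06]{YZ06} S.S.-T.~Yau and L.~Zhang, An upper estimate of integral
points in real simplices with an application to singularity theory.
\emph{Math. Res. Lett.} \textbf{13} (2006).

\bibitem[YZ12]{YZ12} S.S.-T.~Yau and H.~Zuo, Lower estimate of Milnor number
and characterization of isolated homogeneous hypersurface singularities.
\emph{Pacific J. Math.} \textbf{260} (2012).

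\end{thebibliography}
\end{document}
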